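\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cH{\mathcal{H}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}

\title{On the size of Berge-$C_4$-free and Berge-$K_{s,t}$-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph is $F$-free (in the Berge sense) if there is no copy of the graph $F$ whose edges lie in distinct hyperedges. We prove that a $C_4$-free hypergraph on $n$ vertices, with repeated hyperedges allowed, satisfies $\sum_h(|h|-3)\le \frac{3}{10}n^{3/2}+O(n)$. This improves the constants $\sqrt6/2$ of Gerbner and Palmer and $1/2$ of Ergemlidze. We show that $3/10$ is best possible if and only if hypergraphs of girth five with hyperedges of size five or six can approach the Moore bound. For simple hypergraphs we lower the constant to $1/(2\sqrt3)$, and we show that the maximum of $\sum_h|h|$ is $(3/2+o(1))n^{3/2}$. We also prove that the maximum of $\sum_h|h|$ over $K_{s,t}$-free hypergraphs with hyperedges of size at least $s+t$ is $\Theta(\ex(n,K_{s,t}))$.
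\end{abstract}

\section{Introduction}

Let $F$ be a graph with at least one edge. A hypergraph $\cH$ contains a \emph{Berge}-$F$ if there is a copy of $F$ on the vertices of $\cH$ whose edges can be assigned to distinct hyperedges, each edge to a hyperedge containing it. Otherwise $\cH$ is \emph{$F$-free}. Hyperedges may be repeated, and different copies of a set count as distinct hyperedges. A hypergraph without repetitions is \emph{simple}. We write $|\cH|$ for the number of hyperedges and $\ex(n,F)$ for the Tur\'an number of $F$.

We study the \emph{size} $\sum_{h\in\cH}|h|$ of an $F$-free hypergraph. Gy\H ori and Lemons \cite{GyLe} showed that it is $O(n^{1+1/k})$ when $F$ is $C_{2k}$ or $C_{2k+1}$ and all hyperedges have at least $4k^2$ vertices. Gerbner and Palmer \cite{GePa} proved three theorems on the size: one for arbitrary graphs, one for complete bipartite graphs and one for $C_4$. We improve all three. Our main result, Theorem~\ref{main}, concerns $C_4$. We start with the other two.

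\begin{theorem}[Gerbner, Palmer \cite{GePa}]\label{GP}
An $F$-free hypergraph on $n$ vertices whose hyperedges have at least $|V(F)|$ vertices has size $O(n^2)$. For $F=K_{s,t}$ with $2\le s\le t$, the largest possible size is $O(n^{2-1/s})$ and $\Omega(\ex(n,K_{s,t}))$.
\end{theorem}

English, Gerbner, Methuku and Palmer \cite{EGMP} proved that $\sum_h|h|^2=O(n^2)$ under the same hypothesis. Building on work of Gr\'osz, Methuku and Tompkins \cite{GMT}, they also showed that the size is $o(n^2)$ if all hyperedges are large enough in terms of $F$. Our first result transfers any superlinear power bound from graphs to hypergraphs.

\begin{theorem}\label{general}
Suppose that $\ex(n,F)=O(n^\alpha)$, where $1<\alpha\le2$. If $\cH$ is an $F$-free hypergraph on $n$ vertices whose hyperedges have at least $|V(F)|$ vertices, then
$$\sum_{h\in\cH}|h|=O(n^\alpha).$$
\end{theorem}

The two bounds for $K_{s,t}$ in Theorem~\ref{GP} agree only when the K\H ov\'ari--S\'os--Tur\'an bound \cite{KST} has the right order, and this is not known in general. The next theorem closes the gap for all $s$ and $t$.

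\begin{theorem}\label{bipar}
Let $F$ be a graph with $r$ vertices and $f$ edges in which every two disjoint edges are joined by an edge. If $\cH$ is an $F$-free hypergraph on $n$ vertices whose hyperedges have at least $r$ vertices, then
$$\sum_{h\in\cH}|h|\le16fr^2\,\ex(n,F).$$
In particular, for $F=K_{s,t}$ with $2\le s\le t$ the largest possible size is $\Theta(\ex(n,K_{s,t}))$.
\end{theorem}

For $C_4$ the question is the leading constant. Since a triple can be repeated any number of times without creating a Berge-$C_4$, one considers
$$W(n)=\max\sum_{h\in\cH}(|h|-3),$$
where the maximum is over all $C_4$-free hypergraphs on $n$ vertices. Gy\H ori and Lemons \cite{GyLe4} proved that $W(n)\le(12\sqrt2+o(1))n^{3/2}$. Gerbner and Palmer \cite{GePa} placed the constant between $\frac1{3\sqrt3}$ and $\frac{\sqrt6}2$. The best previous bounds are the following.

\begin{theorem}[Ergemlidze \cite{Er}]
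$$\left(\frac1{2\sqrt6}-o(1)\right)n^{3/2}\le W(n)\le\left(\frac12+o(1)\right)n^{3/2}.$$
\end{theorem}

Our main theorem lowers the upper bound.

\begin{theorem}\label{main}
Every $C_4$-free hypergraph $\cH$ on $n$ vertices satisfies
$$\sum_{h\in\cH}(|h|-3)\le\frac3{10}n^{3/2}+O(n).$$
\end{theorem}

We do not determine the asymptotics of $W(n)$, but we can say exactly when $3/10$ is the right constant. A hypergraph has \emph{girth at least $5$} if it is $C_3$-free and $C_4$-free and no two hyperedges share two vertices. Let $P(n)$ be the largest number of pairs covered by an $n$-vertex hypergraph of girth at least $5$ whose hyperedges have size $5$ or $6$. Counting paths of length two gives the \emph{Moore bound} $P(n)\le\frac12n^{3/2}+O(n)$.

\begin{theorem}\label{sharp}
We have
$$\frac35P(n)\le W(n)\le\frac1{2\sqrt3}n^{3/2}+\left(\frac35-\frac1{\sqrt3}\right)P(n)+O(n).$$
Consequently, $\limsup W(n)/n^{3/2}=3/10$ if and only if $\limsup P(n)/n^{3/2}=1/2$.
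\end{theorem}

As far as we know, it is open whether $P(n)$ approaches the Moore bound, and even whether it has order $n^{3/2}$. For triples the Moore bound is attained asymptotically.

\begin{theorem}[Lazebnik, Verstra\"ete \cite{LaVe}]\label{LV}
The largest $3$-uniform hypergraph of girth at least $5$ on $n$ vertices has $(\frac16+o(1))n^{3/2}$ hyperedges.
\end{theorem}

The lower bound in Theorem~\ref{sharp} uses repeated hyperedges. Let $W^*(n)$ be defined like $W(n)$, but for simple hypergraphs only.

\begin{theorem}\label{simple}
We have
$$3\,\ex(\lfloor n/3\rfloor,\{C_3,C_4\})\le W^*(n)\le\frac1{2\sqrt3}n^{3/2}+O(n).$$
\end{theorem}

Since $3\cdot\frac12(n/3)^{3/2}=\frac1{2\sqrt3}n^{3/2}$, any smaller constant in the upper bound would improve the classical estimate $\ex(n,\{C_3,C_4\})\le(\frac12+o(1))n^{3/2}$. The lower bound is the blow-up construction used in \cite{Er,GePa,GMT}. Nagy \cite{Na} recently proved that $\ex(n,\{C_3,C_4\})\ge1.00078\,(n/2)^{3/2}$ for large $n$. Thus $W(n)\ge W^*(n)\ge0.2042\,n^{3/2}$ for large $n$.

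For simple hypergraphs the size itself is bounded, with no assumption on the hyperedges. (Anstee and Salazar \cite{AnSa} studied the order of magnitude of the number of hyperedges in this setting.) Here our method gives the asymptotic answer.

\begin{theorem}\label{exact}
The maximum of $\sum_{h\in\cH}|h|$ over all simple $C_4$-free hypergraphs $\cH$ on $n$ vertices is
$$\left(\frac32+o(1)\right)n^{3/2}.$$
\end{theorem}

\section{$F$-free hypergraphs}

We use the following lemma, which allows repeated hyperedges.

\begin{lemma}[Gerbner, Palmer \cite{GePa}]\label{count}
If $\cH$ is an $F$-free hypergraph on $n$ vertices whose hyperedges have at least $|V(F)|$ vertices, then $|\cH|\le\ex(n,F)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{general}]
Put $r=|V(F)|\ge2$ and choose $A$ with $\ex(m,F)\le Am^\alpha$ for all $m$. Let $m_k$ be the number of hyperedges with at least $k$ vertices. We show that
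\begin{equation}\label{tail}
m_k\le4A(4rn/k)^\alpha\qquad(1\le k\le n).
\end{equation}
This suffices, as $\sum_h|h|=\sum_km_k$ and $\alpha>1$.

For $k\le4r$, inequality \eqref{tail} follows from Lemma~\ref{count}. For $k>4r$, let $U$ contain each vertex independently with probability $p=4r/k$. If $|h|\ge k$, then $|h\cap U|$ has mean $\mu\ge4r\ge8$ and variance at most $\mu$. By Chebyshev's inequality, $|h\cap U|\ge\mu/2\ge r$ with probability at least $1/2$.

The sets $h\cap U$ with at least $r$ elements, taken with multiplicity, form an $F$-free hypergraph on $U$. Since $pn\ge1$, we have $\mathbb E|U|^2\le2(pn)^2$. Hence Lemma~\ref{count} gives
$$\frac{m_k}2\le A\,\mathbb E|U|^\alpha\le A\left(\mathbb E|U|^2\right)^{\alpha/2}\le2A(pn)^\alpha,$$
which is \eqref{tail}.
\end{proof}

The \emph{codegree} $d(e)$ of a pair $e$ of vertices is the number of hyperedges containing it. In an $F$-free hypergraph we call $e$ \emph{light} if $d(e)<|E(F)|$ and \emph{heavy} otherwise. This distinction is used in \cite{EGMP,GMT}, and the first step of the next proof is from \cite{EGMP}. Gerbner and Palmer \cite{GePa} place a matching in each hyperedge. We arrange for these matchings to be induced.

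\begin{proof}[Proof of Theorem~\ref{bipar}]
Put $S=\sum_h|h|$. Any $r$ vertices of a hyperedge span a light pair, since otherwise we could greedily assign distinct hyperedges to a copy of $F$ on them. By double counting, each hyperedge $h$ contains at least $\binom{|h|}2/\binom r2\ge|h|^2/r^2$ light pairs.

A \emph{flag} is a pair $(h,e)$, where $e$ is a light pair in the hyperedge $h$. Let $p=1/(8f)$ and select each flag $(h,e)$ independently with probability $p/|h|$. The expected number $N$ of selected flags is at least $pS/r^2$. Now discard a selected flag $(h,uv)$ if the original selection contains any of the following:
\begin{enumerate}
\item a flag $(h',uv)$ with $h'\ne h$;
\item a flag $(h,e)$ where $e$ contains exactly one of $u,v$;
\item two flags $(h',uu')$ and $(h',vv')$ with $h'\ne h$ and $u,v,u',v'$ distinct.
\end{enumerate}
Fewer than $f$ hyperedges contain $uv$. So, given that $(h,uv)$ is selected, these events have probability at most $fp$, $2p$ and $fp^2$, respectively. The sum of these is at most $4fp=1/2$. Hence in some outcome at least $N/2\ge S/(16fr^2)$ flags remain.

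The pairs in the remaining flags are distinct. Let $G$ be the graph that they form, and color each edge by the hyperedge in its flag. By rule 2 the coloring is proper. By rule 3, two edges of the same color are not joined by an edge. Thus in any copy of $F$ in $G$ all edges would have different colors, giving a Berge-$F$. Therefore $S/(16fr^2)\le|E(G)|\le\ex(n,F)$.

The graph $K_{s,t}$ satisfies the hypothesis, and the matching lower bound is in Theorem~\ref{GP}.
\end{proof}

\section{$C_4$-free hypergraphs}

Throughout this section $\cH$ is a $C_4$-free hypergraph on $n$ vertices, so a pair is heavy when its codegree is at least $4$. A pair of codegree $1$ is \emph{private}.

The plan is to let each hyperedge distribute weight over its pairs, and then to count weighted paths of length two. Apart from a few exceptional paths, two vertices are joined either by at most one path, or by at most three paths consisting of private pairs. We can therefore afford total weight $1/\sqrt3$ on a private pair and $1$ on any other pair. This suggests the shares
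$$\varphi(e)=\begin{cases}1/\sqrt3&\text{if }d(e)=1,\\ 1/2&\text{if }d(e)=2,\\ 1/3&\text{if }d(e)=3,\\ 0&\text{if }d(e)\ge4.\end{cases}$$
The idea of counting paths of length two after removing exceptional ones was used for $3$-uniform $C_4$-free hypergraphs by Ergemlidze, Gy\H ori, Methuku, Salia and Tompkins \cite{EGMST}, and refined by Salia and Tompkins \cite{SaTo}.

We first look inside a single hyperedge $h$. The following fact will be used repeatedly.
\begin{itemize}
\item[$(*)$] The three edges of a path on four vertices of $h$ cannot be assigned to distinct hyperedges other than $h$. In particular, their codegrees cannot be at least $2$, $3$ and $4$ in some order.
\end{itemize}
Indeed, $h$ contains the two ends of the path, so it would complete a Berge-$C_4$. Let $Q_h$ be the graph on $h$ formed by the pairs of codegree at least $3$.

\begin{lemma}\label{heavy}
A component of $Q_h$ that contains a heavy pair is a triangle or a star. Consequently, every set $X\subseteq h$ spans at most $|X|$ heavy pairs.
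\end{lemma}

\begin{proof}
Let $ab$ be heavy. By $(*)$, no path with three edges in $Q_h$ contains $ab$. Suppose that both $a$ and $b$ have further neighbors. Then each has exactly one, and it is the same vertex $c$. The vertex $c$ has no third neighbor $z$, because of the path $abcz$. So the component is a triangle.

Otherwise we may assume that $a$ is the only neighbor of $b$. No other neighbor $x$ of $a$ has a neighbor $z\ne a$, because of the path $baxz$. So the component is a star.
\end{proof}

Call a hyperedge \emph{tight} if it has size $5$ or $6$ and is contained in two other hyperedges (which may be copies of it). Let $\cT$ be the simple hypergraph formed by the sets that occur as tight hyperedges.

\begin{lemma}\label{tight}
\begin{enumerate}
\item Let $h$ be tight and contained in the two other hyperedges $h'$ and $h''$. Then no fourth hyperedge contains a pair $uz$ with $u\in h$ and $z\in h'\cup h''$. In particular, all pairs in $h$ have codegree $3$.
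\item The hypergraph $\cT$ has girth at least $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that a fourth hyperedge $g$ contains $uz$, with $z\in h'$, say. Take distinct $u',u''\in h\setminus\{u,z\}$. Then $g,h,h'',h'$ form a Berge-$C_4$ on the cycle $zuu'u''$.

\smallskip

2. By part 1, two tight hyperedges sharing two vertices contain each other, so they are the same set. Also $\cT$ is $C_4$-free, because $\cH$ is. Suppose that distinct $h_1,h_2,h_3\in\cT$ contain the edges $xy,yz,zx$ of a triangle, respectively. Take $u\in h_1\setminus\{x,y,z\}$ and another hyperedge $h_1'\supseteq h_1$ of $\cH$. It differs from $h_2$ and $h_3$, which meet $h_1$ in one vertex each. Then $h_1,h_1',h_2,h_3$ form a Berge-$C_4$ on $xuyz$, a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $h$ be a hyperedge of size $r\ge4$, and let $\Phi$ be the sum of $\varphi(e)$ over the pairs $e\subseteq h$. If $h$ is tight, then $\Phi=\frac53(r-3)$. Otherwise $\Phi\ge\sqrt3(r-3)$.
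\end{lemma}

\begin{proof}
For $r\in\{5,6\}$ we have
\begin{equation}\label{five}
\binom r2=5(r-3),
\end{equation}
so the first statement follows from Lemma~\ref{tight}. Suppose that $h$ is not tight. Note that we are done if $h$ contains $3(r-3)$ private pairs. By Lemma~\ref{heavy} there are three cases.

\smallskip

{\bf Case 1.} A heavy pair $ab$ lies in a triangle component $abc$ of $Q_h$. For every other $z\in h$, applying $(*)$ to the paths $zabc$, $zbac$ and $zcab$ shows that $za$, $zb$ and $zc$ are private. This gives $3(r-3)$ private pairs.

\smallskip

{\bf Case 2.} A heavy pair $ab$ lies in a star component of $Q_h$ with center $a$ and at least two leaves. If $x,x'$ are distinct leaves, one of which is $b$, and $z\in h\setminus\{a,x,x'\}$, then $zx$ is private by $(*)$ applied to $zxax'$.

If there are three leaves $b,c,c'$, it follows that every pair in $h\setminus\{a\}$ meeting $\{b,c,c'\}$ is private. There are $3+3(r-4)=3(r-3)$ such pairs.

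Now suppose that $b$ and $c$ are the only leaves, and put $X=h\setminus\{a,b,c\}$. For $z\in X$ the pairs $zb$ and $zc$ are private. The pairs $za$ and $bc$ are not in $Q_h$, so each contributes at least $1/2$. Together these pairs contribute at least
$$\sqrt3(r-3)+\frac12-\left(\frac1{\sqrt3}-\frac12\right)(r-3).$$
As $\frac1{\sqrt3}-\frac12<\frac1{12}$, this is enough for $r\le9$. For $r\ge10$, Lemma~\ref{heavy} shows that $X$ spans at least $(r-3)(r-6)/2\ge2(r-3)$ light pairs. They contribute at least $\frac23(r-3)$ more, which is again enough.

\smallskip

{\bf Case 3.} Every heavy pair is a component of $Q_h$. Let $j\ge0$ be the number of heavy pairs. Each of them meets $2(r-2)$ other pairs, none of which is in $Q_h$, and any pair meets at most two heavy pairs. So at least $j(r-2)$ pairs contribute $1/2$ or more, and
$$\Phi\ge\frac13\binom r2-\frac j3+\frac{j(r-2)}6=\frac{r(r-1)}6+\frac{j(r-4)}6.$$
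For $r=4$ and $r\ge7$ we have $r(r-1)/6\ge\sqrt3(r-3)$, so assume $r\in\{5,6\}$. Then
$$\frac{r(r-1)}6+\frac{r-4}6\ge\sqrt3(r-3),$$
because $7/2>2\sqrt3$ and $16/3>3\sqrt3$. Thus we are done if $j\ge1$. We are also done if $j=0$ and two pairs have codegree at most $2$.

In the remaining case $j=0$ and $Q_h$ is a complete graph with at most one edge removed. Each of its edges lies in exactly two hyperedges besides $h$. Three sets of size two have distinct representatives unless they are all equal. So by $(*)$ these two hyperedges are the same along every path with three edges in $Q_h$. As $r\ge5$, the graph $Q_h$ is connected and any two adjacent edges lie on such a path. Hence the same two hyperedges contain every edge of $Q_h$, and so they contain $h$. This makes $h$ tight, a contradiction.
\end{proof}

We turn to the global count. A \emph{weighting} of $\cH$ gives a number $w_h(e)\ge0$ to each hyperedge $h$ and pair $e\subseteq h$. Write
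$$w(e)=\sum_{h\supseteq e}w_h(e),\qquad\|w_h\|=\sum_{e\subseteq h}w_h(e),\qquad\|w\|=\sum_h\|w_h\|=\sum_ew(e).$$
Put $\Delta=28$. The weighting is \emph{admissible} if
\begin{itemize}
\item[(A1)] $w(e)\le1$ for every pair, and $w(e)\le1/\sqrt3$ for every private pair;
\item[(A2)] for every $h$, the pairs with $w_h(e)>0$ form a graph of maximum degree at most $\Delta$;
\item[(A3)] $\sum_h|h|\le12\|w\|$.
\end{itemize}

\begin{lemma}\label{global}
Every admissible weighting of $\cH$ satisfies $\|w\|\le\frac12n^{3/2}+O(n)$, where the implied constant is absolute.
\end{lemma}

\begin{proof}
Put $S=\sum_h|h|$, and let $G$ be the graph of pairs with $w(e)>0$. For each edge $e$ of $G$ choose a hyperedge $h$ with $w_h(e)>0$. Call it the \emph{owner} of $e$ and denote it by $h(e)$. A hyperedge owns at most $\Delta$ edges at any vertex, so $2|E(G)|\le\Delta S$.

For distinct vertices $v,v'$, let $Z(v,v')$ be the set of their common neighbors $x$ in $G$ for which $xv$ and $xv'$ can be assigned to two distinct hyperedges of $\cH$. If a common neighbor $x$ is not in $Z(v,v')$, then $xv$ and $xv'$ are private and have the same owner.

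\begin{claim}\label{Z}
$|Z(v,v')|\le7\Delta$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
First consider the vertices $x\in Z(v,v')$ with $h(xv)\ne h(xv')$. If there are any, fix one of them, $x_0$. For each such $x$, one of the edges $xv,xv'$ is owned by $h(x_0v)$ or $h(x_0v')$, as otherwise the four owners form a Berge-$C_4$ on $vx_0v'x$. So there are at most $4\Delta$ such vertices.

Now suppose that more than $3\Delta$ vertices $x\in Z(v,v')$ have $h(xv)=h(xv')$. Then we can choose four of them, $x_1,\dots,x_4$, whose owners $h_i=h(x_iv)$ are distinct. For each $i$ some hyperedge $g_i\ne h_i$ contains $x_iv$ or $x_iv'$. At most four of the six pairs $\{i,j\}$ satisfy $g_i=h_j$ or $g_j=h_i$, so we may assume that $g_1,g_2\notin\{h_1,h_2\}$.

If $g_1\ne g_2$, then $g_1,h_1,g_2,h_2$, in some order, form a Berge-$C_4$ on $vx_1v'x_2$. If $g_1=g_2$, then one of $h_3,h_4$, say $h_3$, differs from $g_1$, and $h_1,g_1,h_2,h_3$ form a Berge-$C_4$ on $vx_1x_2v'$. Both are impossible.
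\end{proof}

For the rest of the proof a \emph{path} is an ordered triple $(x,v,y)$ of distinct vertices with $xv,vy\in E(G)$. A path is \emph{bad} if it or its reverse satisfies one of the following, and \emph{good} otherwise:
\begin{itemize}
\item[(a)] $y\in h(xv)$;
\item[(b)] $y$ has a neighbor $v'\ne v$ such that $h(yv')=h(yv)$ and $x\in Z(v,v')$;
\item[(c)] there is a set $C$ of four common neighbors of $x$ and $y$ such that $h(xu)=h(xv)$ and $h(yu)=h(yv)$ for all $u\in C$.
\end{itemize}

\begin{claim}\label{bad}
There are $O(S)$ bad paths.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Consider paths satisfying (a). If $vy$ is light, there are at most $\Delta S$ choices for $(v,y)$, then at most $3$ for the hyperedge $h(xv)\supseteq\{v,y\}$, and at most $\Delta$ for $x$. If $vy$ is heavy, choose $h=h(xv)$ first. By Lemma~\ref{heavy} there are at most $2|h|$ choices for $(v,y)$, and then at most $\Delta$ for $x$. This gives at most $2\Delta S$ paths.

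For (b) there are at most $\Delta S$ choices for $(y,v)$, at most $\Delta$ for $v'$, and at most $7\Delta$ for $x$ by Claim~\ref{Z}.

For (c) there are at most $\Delta S$ choices for $(x,v)$ and at most $\Delta^4$ for $C$. A set of four vertices lies in at most three hyperedges, so there are at most $3$ choices for $h(yv)$, and then at most $\Delta$ for $y$.
\end{proof}

\begin{claim}\label{good}
Let $x\ne y$, and let $C$ be the set of vertices $v$ for which $(x,v,y)$ is a good path. Then $\sum_{v\in C}w(xv)w(vy)\le1$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
By (A1) we may assume that $|C|\ge2$. Take any distinct $v,v'\in C$. As (a) fails, $h(xv)$ and $h(xv')$ do not contain $y$, so they differ from $h(yv)$ and $h(yv')$. These four hyperedges cannot all be distinct. By symmetry we may thus assume that $h(yv)=h(yv')$.

As (b) fails, $x\notin Z(v,v')$. Hence $xv$ and $xv'$ are private and have the same owner. As (b) also fails for the reverse path, $y\notin Z(v,v')$, so $yv$ and $yv'$ are private as well.

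We conclude that all edges between $\{x,y\}$ and $C$ are private, that those at $x$ have a common owner, and that those at $y$ have a common owner. As (c) fails, $|C|\le3$. By (A1) the sum is at most $3\cdot(1/\sqrt3)^2=1$.
\end{proof}

Let $D(v)=\sum_{x\ne v}w(xv)$. The Cauchy--Schwarz inequality and Claims~\ref{bad} and~\ref{good} give
$$\frac{4\|w\|^2}n\le\sum_vD(v)^2=2\sum_ew(e)^2+\sum_{\text{paths }(x,v,y)}w(xv)w(vy)\le n^2+O(S).$$
By (A3), $4\|w\|^2\le n^3+Kn\|w\|$ for an absolute constant $K$. Hence $\|w\|\le\frac12n^{3/2}+\frac K4n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Deleting the hyperedges with at most three vertices does not decrease the sum, so assume that there are none. We define the \emph{standard weights} of a hyperedge $h$ as follows.

If $4\le|h|\le14$, put $w_h(e)=\varphi(e)$ for all pairs in $h$. If $|h|\ge15$, partition $h$ into blocks with between $15$ and $29$ vertices. Put $w_h(e)=\varphi(e)$ if $e$ lies inside a block, and $w_h(e)=0$ otherwise. By Lemma~\ref{heavy}, a block with $b$ vertices spans at least $b(b-3)/2\ge6b$ light pairs. Thus
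\begin{equation}\label{large}
\text{if $|h|\ge15$, then at least $6|h|$ pairs have $w_h(e)\ge1/3$.}
\end{equation}

By \eqref{large} and Lemma~\ref{local}, we have $\|w_h\|=\frac53(|h|-3)$ if $h$ is tight, and $\|w_h\|\ge\sqrt3(|h|-3)$ otherwise. In either case
\begin{equation}\label{third}
\|w_h\|\ge\frac53(|h|-3)\ge\frac{|h|}3.
\end{equation}
This gives (A3). Condition (A1) holds because $w(e)\le d(e)\varphi(e)$, and (A2) holds by construction.

Let $W_1$ and $W_0$ be the sums of $|h|-3$ over the tight hyperedges and over the other hyperedges, respectively. Lemma~\ref{global} gives
\begin{equation}\label{key}
\sqrt3\,W_0+\frac53W_1\le\frac12n^{3/2}+O(n).
\end{equation}
Since $\sqrt3>5/3$, we obtain $W_0+W_1\le\frac3{10}n^{3/2}+O(n)$.
\end{proof}

For the constructions we need one more simple fact.

\begin{lemma}\label{girth}
Let $\cG$ have girth at least $5$, and let $v_1,\dots,v_4$ be distinct vertices. If hyperedges $g_1,\dots,g_4\in\cG$ satisfy $v_i,v_{i+1}\in g_i$ (indices modulo $4$), then $g_1=g_2=g_3=g_4$.
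\end{lemma}

\begin{proof}
The vertex--hyperedge incidence graph of $\cG$ has no cycle of length at most $8$. So the edges of the closed walk $v_1g_1v_2g_2v_3g_3v_4g_4v_1$ form a tree, and each of them is traversed at least twice. The walk passes through $v_i$ only once, so $g_{i-1}=g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\cG$ attain $P(n)$, and take three copies of each of its hyperedges. By Lemma~\ref{girth}, a Berge-$C_4$ would need four copies of one set, so the resulting hypergraph is $C_4$-free. By \eqref{five},
$$W(n)\ge3\sum_{g\in\cG}(|g|-3)=\frac35\sum_{g\in\cG}\binom{|g|}2=\frac35P(n).$$

For the upper bound, keep the notation of the proof of Theorem~\ref{main}. By Lemma~\ref{tight}, $\cT$ has girth at least $5$ and each of its sets occurs at most three times in $\cH$. So the same calculation gives $W_1\le\frac35P(n)$. Dividing \eqref{key} by $\sqrt3$, we get
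\begin{align*}
W_0+W_1&\le\frac1{2\sqrt3}n^{3/2}+\left(1-\frac5{3\sqrt3}\right)W_1+O(n)\\
&\le\frac1{2\sqrt3}n^{3/2}+\left(\frac35-\frac1{\sqrt3}\right)P(n)+O(n).
\end{align*}

Finally, let $c=\limsup P(n)/n^{3/2}$. The lower bound and Theorem~\ref{main} show that $c\le1/2$, and that $\limsup W(n)/n^{3/2}=3/10$ if $c=1/2$. If $c<1/2$, then $\frac1{2\sqrt3}+(\frac35-\frac1{\sqrt3})c<\frac3{10}$, so the upper bound gives $\limsup W(n)/n^{3/2}<3/10$.
\end{proof}

\section{Simple hypergraphs}

In a simple hypergraph the two hyperedges containing a tight hyperedge are strictly larger than it. They have weight to spare, and we pass some of it to the tight hyperedge.

\begin{proof}[Proof of Theorem~\ref{simple}]
Let $\cH$ be simple and $C_4$-free. We may assume that all hyperedges have at least four vertices. Start with the standard weights. For each tight hyperedge $h$ and each pair $e\subseteq h$, raise $w_h(e)$ to $2/5$. For each of the two other hyperedges $g$ containing $e$, lower $w_g(e)$ to $3/10$ if it was positive. By Lemma~\ref{tight} no pair lies in two tight hyperedges, so these rules do not conflict. They preserve (A1) and (A2).

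We claim that now $\|w_g\|\ge\sqrt3(|g|-3)$ for every hyperedge $g$. If $g$ is tight, then $\|w_g\|=2(|g|-3)$ by \eqref{five}. If $|g|\ge15$, then $\|w_g\|\ge\frac3{10}\cdot6|g|>\sqrt3|g|$ by \eqref{large}. If $g$ contains no tight hyperedge, then its weights have not changed.

In the remaining case $|g|\le14$ and $g$ properly contains a tight hyperedge $h$. Put $j=|g|-|h|\ge1$. By Lemma~\ref{tight}, the pairs between $h$ and $g\setminus h$ have codegree at most $2$. Their weights are therefore unchanged and at least $1/2$, and there are at least $5j$ of them. Adding the pairs inside $h$, we obtain
$$\|w_g\|\ge\frac32(|h|-3)+\frac52j\ge\sqrt3(|h|-3+j),$$
where we used $|h|-3\le3$ and $\frac52-\sqrt3>3(\sqrt3-\frac32)$. This proves the claim. Condition (A3) follows, and Lemma~\ref{global} gives the upper bound.

For the lower bound, take a graph $B$ on $\lfloor n/3\rfloor$ vertices with no $C_3$ or $C_4$. Replace its vertices by disjoint triples, and each edge by the union of the two corresponding triples. The resulting hypergraph is simple and has $\sum_h(|h|-3)=3|E(B)|$. Suppose that it contains a Berge-$C_4$. The four vertices of the cycle do not all lie in one triple. The steps of the cycle that move between triples use distinct edges of $B$, so they form a nonempty closed trail of length at most $4$ in $B$. This is impossible.
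\end{proof}

Our last proof extends the weighting to hyperedges of size $2$ and $3$.

\begin{proof}[Proof of Theorem~\ref{exact}]
For the lower bound, take the hypergraph of Theorem~\ref{LV} and add every pair contained in one of its triples as a new hyperedge. By Lemma~\ref{girth}, the four vertices of a Berge-$C_4$ would lie in a single triple, so the result is $C_4$-free. Each triple, together with its three pairs, contributes $9$ to the size. The total is $(\frac32+o(1))n^{3/2}$.

For the upper bound, let $\cH$ be simple and $C_4$-free. Delete the hyperedges with at most one vertex, which reduces the size by at most $n$. Form $\cH'$ by replacing each hyperedge of size $2$ with four copies of it. A Berge-$C_4$ cannot use two copies of a pair, so $\cH'$ is $C_4$-free. From now on codegrees refer to $\cH'$. In particular, every hyperedge of size $2$ is a heavy pair.

Say that a hyperedge $\{a,b,c\}$ \emph{claims} the pair $ab$ if $ab$ is heavy and at least one of $ac,bc$ has codegree at least $3$. Each pair is claimed at most once. Indeed, suppose that distinct hyperedges $h=\{a,b,c\}$ and $h'=\{a,b,c'\}$ claim $ab$. Then $c\ne c'$, as $\cH$ is simple. There is a hyperedge $g\ne h$ containing $ac$ or $bc$, and there are at least two hyperedges $g'\ne h'$ containing $ac'$ or $bc'$. Choose $g'\ne g$. Since $c\notin h'$ and $c'\notin h$, the hyperedges $g,h,g',h'$ are distinct. They form a Berge-$C_4$ on $acbc'$, a contradiction.

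Now weight $\cH'$ as follows, with all unspecified weights equal to zero.
\begin{itemize}
\item One copy of each hyperedge of size $2$ puts weight $2/3$ on its only pair.
\item A hyperedge of size $3$ puts weight $\varphi(e)$ on each of its light pairs $e$, and $1/3$ on each pair that it claims.
\item Larger hyperedges have the standard weights.
\end{itemize}
A light pair $e$ receives at most $d(e)\varphi(e)$, and a heavy pair receives at most $2/3+1/3$. So (A1) holds, and (A2) is clear.

If a hyperedge of size $3$ contains a heavy pair that it does not claim, then it puts at least $1/2$ on each of its other two pairs. Otherwise it puts at least $1/3$ on each of its three pairs. In both cases its total weight is at least $1$. Using \eqref{third} for the larger hyperedges, we get
$$\|w\|\ge\frac13\sum_{h\in\cH}|h|\ge\frac1{12}\sum_{h\in\cH'}|h|.$$
Thus the weighting is admissible, and Lemma~\ref{global} gives $\sum_{h\in\cH}|h|\le\frac32n^{3/2}+O(n)$.
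\end{proof}

\begin{thebibliography}{99}

\bibitem{AnSa} R.~Anstee and S.~Salazar. Forbidden Berge hypergraphs. \emph{Electron. J. Combin.}, 24(1):P1.59, 2017.

\bibitem{EGMP} S.~English, D.~Gerbner, A.~Methuku, and C.~Palmer. On the weight of Berge-$F$-free hypergraphs. arXiv:1902.03398, 2019.

\bibitem{Er} B.~Ergemlidze. A note on maximum size of Berge-$C_4$-free hypergraphs. arXiv:2001.01184, 2020.

\bibitem{EGMST} B.~Ergemlidze, E.~Gy\H ori, A.~Methuku, N.~Salia, and C.~Tompkins. On $3$-uniform hypergraphs avoiding a cycle of length four. arXiv:2008.11372, 2020.

\bibitem{GePa} D.~Gerbner and C.~Palmer. Extremal results for Berge hypergraphs. \emph{SIAM J. Discrete Math.}, 31(4):2314--2327, 2017. arXiv:1505.08127.

\bibitem{GMT} D.~Gr\'osz, A.~Methuku, and C.~Tompkins. Uniformity thresholds for the asymptotic size of extremal Berge-$F$-free hypergraphs. arXiv:1803.01953, 2018.

\bibitem{GyLe} E.~Gy\H ori and N.~Lemons. Hypergraphs with no cycle of a given length. \emph{Combin. Probab. Comput.}, 21:193--201, 2012.

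\bibitem{GyLe4} E.~Gy\H ori and N.~Lemons. Hypergraphs with no cycle of length $4$. \emph{Discrete Math.}, 312:1518--1520, 2012.

\bibitem{KST} T.~K\H ov\'ari, V.~T. S\'os, and P.~Tur\'an. On a problem of K.~Zarankiewicz. \emph{Colloq. Math.}, 3:50--57, 1954.

\bibitem{LaVe} F.~Lazebnik and J.~Verstra\"ete. On hypergraphs of girth five. \emph{Electron. J. Combin.}, 10:R25, 2003.

\bibitem{Na} Z.~L. Nagy. Dense graphs of girth five. arXiv:2612.27630, 2026.

\bibitem{SaTo} N.~Salia and C.~Tompkins. A note on the extremal number of Berge-$C_4$. arXiv:2606.07126, 2026.

\end{thebibliography}

\end{document}
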